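\documentclass[12pt]{article}
\usepackage[letterpaper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rmD}{\mathrm D}
\DeclareMathOperator{\Div}{div}

\title{Integrability of Kahan Discretizations\\ in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all planar quadratic vector fields whose Kahan discretization is integrable, in the sense of vanishing algebraic entropy. Up to affine changes of coordinates, they form six families. For every other field the entropy is positive for all but finitely many step sizes. We also show that the Kahan map preserves an area form $\rmd x\wedge\rmd y/F$ with a polynomial $F$ of degree at most three exactly when the flow preserves such a form, and we give a formula for $F$. As an application, the formal integral of the Kahan map at a canard point diverges, as Engel, Kuehn, Petrera and Suris expected. The classification is proved by rescaling the plane with the step size and following the singularities of the map in a quasi-homogeneous limit.
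\end{abstract}

\section{Introduction}

This paper asks which geometric structures of a planar differential equation survive Kahan's discretization \cite{Kahan}. For an equation $z'=f(z)$, $z=(x,y)$, with polynomials $f_1,f_2$ of degree at most two, the scheme is
\begin{equation}\label{kahan}
\frac{\tilde z-z}{h}=\bar f(z,\tilde z).
\end{equation}
Here $\bar f$ is the polarization of $f$: the monomials $x$, $x^2$, $xy$ become $\frac12(x+\tilde x)$, $x\tilde x$, $\frac12(x\tilde y+\tilde xy)$, and so on. The scheme defines a birational map $\tilde z=\Phi_h(z)$, the \emph{Kahan map}, and commutes with affine changes of coordinates.

Engel, Kuehn, Petrera and Suris \cite{EKPS} used this map to study maximal canards in discrete time. Their analysis rests on the system
\begin{equation}\label{canard}
x'=x^2-y,\qquad y'=x,
\end{equation}
which governs the rescaling chart at a canard point. They found an invariant measure for its Kahan map and pointed out that no general theorem accounts for it. They also described a formal integral, which they expected to diverge. Both observations lead to the central open problem about the method: \emph{for which vector fields does it preserve measures and integrability?}

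Since the work of Hirota and Kimura \cite{HK}, this problem has mostly been approached through examples, see \cite{PPS}. In the plane, rational integrals are known for Hamiltonian fields \cite{CMOQ}, for fields with a quadratic integral \cite{CMMOQ14}, and for the reduced Nahm systems \cite{PPS,PZ,CMMOQ17}. On the other hand, there are fields solvable in elliptic functions whose Kahan maps are not integrable \cite{PSZ,SST}. Isochronous centres were examined recently in \cite{MP}. The closest earlier result is Zander's classification \cite{Zander}, which treats homogeneous fields with three invariant lines. Invariant measures are known for several special classes \cite{SanzSerna,PPS,CMOQ,PZ}, and there are algorithms that search for them in a given example \cite{Darboux,Aromas}.

We solve the integrability problem for all planar quadratic fields. The main result, Theorem~\ref{main}, says that $\Phi_h$ has zero algebraic entropy for infinitely many $h$ if and only if a complex affine change of coordinates brings $f$ into one of the forms
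\begin{equation}\label{list}
\renewcommand{\arraystretch}{1.25}
\begin{array}{rll}
\text{(I)}& f=(f_1(x),\ f_2(x,y)),&\\
\text{(II)}& f=(y,\ 2xy+\gamma),&\gamma\ne0,\\
\text{(III)}& f=u\,J\nabla H,&\deg u\le1,\ \deg H\le2,\\
\text{(IV)}& f=J\nabla H,&\deg H\le3,\\
\text{(V)}& f=(-x^2+\beta y^2+\gamma y,\ xy),&\\
\text{(VI)}& f=(-x^2+xy+y^2,\ xy),&
\end{array}
\end{equation}
where $J\nabla H=(H_y,-H_x)$. We call the fields of type (I) \emph{triangular}. Type (II) is the derivative of the Riccati equation $x'=x^2+\gamma t$, which describes the passage through a regular fold. Type (V) with $\gamma=0$, $\beta\neq0$, and type (VI) are the octahedral and icosahedral Nahm systems. We have not found the integrability of the Kahan map for (II), or for (V) with $\gamma\ne0$, in the literature.

Invariant measures turn out to be preserved much more often. By Theorem~\ref{measure}, whenever the flow preserves an area form $\rmd x\wedge\rmd y/V$ with $\deg V\le3$, the Kahan map preserves one too. A single formula gives the planar measures of \cite{SanzSerna,CMOQ,EKPS}. The two theorems together rule out even $C^1$ modified integrals near closed orbits (Theorem~\ref{smooth}), which yields the divergence expected in \cite{EKPS}.

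The classification uses the orbit data of Bedford and Kim \cite{BK}, as do \cite{Diller,Zander}. These record how long it takes a singularity of $\Phi_h^{-1}$ to reach a singularity of $\Phi_h$. The difficulty is that $f$ has twelve coefficients, singularities may coalesce, and a singularity that misses its target may hit another one later. As in the blow-up of \cite{EKPS}, we treat $h$ as a variable in a quasi-homogeneous rescaling, but we apply the rescaling at infinity. The limit map gives lower bounds for the orbit data, while zero entropy gives an upper bound. The few cases that satisfy both can be settled by hand.

Section~\ref{sec:bir} recalls the facts we need about birational maps and derives the upper bound. Sections~\ref{sec:base} and~\ref{sec:measure} describe the singularities and the invariant measures of Kahan maps. The rescaling is introduced in Section~\ref{sec:rescale}, and its limits are analysed in Section~\ref{sec:limit}. Sections~\ref{sec:two} and~\ref{sec:second} treat short orbits and two special families, and Section~\ref{sec:main} completes the classification. We return to the canard system in Section~\ref{sec:formal} and list the remaining questions in Section~\ref{sec:conclusion}.

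\section{Degree growth of birational maps}\label{sec:bir}

\subsection{Algebraic entropy}

Let $T$ be a birational map of the complex projective plane. Its dynamical degree is $\lambda(T)=\lim(\deg T^m)^{1/m}$, and $\log\lambda(T)$ is its \emph{algebraic entropy} \cite{BV}. Both are invariant under birational conjugation. A \emph{rational integral} is a non-constant rational function $R$ with $R\circ T=R$. We use three known results.

\begin{itemize}
\item[(F1)] If $\lambda(T)=1$, then one of the following holds \cite{Giz,DF,BC}.
\begin{itemize}
\item[(i)] The degrees are bounded, and $T$ is birationally conjugate to an automorphism of a projective surface that fixes an ample class.
\item[(ii)] The degrees grow linearly, and $T$ preserves a unique fibration, of genus zero.
\item[(iii)] The degrees grow quadratically, and $T$ preserves a unique fibration, of genus one. The action on its base has finite order \cite{Giz,CF}, so $T$ has a rational integral.
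\end{itemize}
Conversely, $\lambda(T)=1$ if $T$ preserves a fibration, in particular if it has a rational integral.
\item[(F2)] There is an absolute constant $c_0$ such that $\deg T^2\ge c_0\deg T$ implies $\lambda(T)>1$ \cite{Xie}.
\item[(F3)] If $T$ maps infinitely many algebraic curves onto themselves, then it has a rational integral \cite{Cantat}.
\end{itemize}

\subsection{Orbit data of quadratic maps}

We work both with \emph{proper} points of $\PP^2$ and with infinitely near points, that is, points on exceptional curves of iterated blow-ups. Every point lies over a unique proper point, possibly itself. Let $L$ be the class of a line and $e_p$ the exceptional class of a point $p$. These classes are mutually orthogonal, with $L^2=1$ and $e_p^2=-1$, and birational maps act on their span by isometries \cite{BC}.

A map $T$ of degree two has three base points $p_1,p_2,p_3$, and $T^{-1}$ has three base points $q_1,q_2,q_3$. The map induces a bijection $T_\bullet$ from the points other than the $p_i$ to the points other than the $q_i$. If $T$ is regular at a point $Z$, then $T_\bullet$ sends points over $Z$ to points over $T(Z)$. With a suitable numbering,
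\begin{equation}\label{action}
T_*L=2L-e_{q_1}-e_{q_2}-e_{q_3},\qquad T_*(L-e_{p_i})=L-e_{q_i},\qquad T_*e_p=e_{T_\bullet p},
\end{equation}
where $p$ is any point other than the $p_i$.

The $i$-th \emph{chain} is the sequence $q_i,T_\bullet q_i,T_\bullet^2q_i,\dots$, stopped when it reaches a base point $p_{\sigma(i)}$ of $T$. Let $n_i\in\{1,2,\dots,\infty\}$ be its number of points. All points of the three chains are distinct, because $T_\bullet$ is injective and no $q_j$ is in its image.

\begin{lemma}\label{orbit}
If $\deg T=2$ and $\lambda(T)=1$, then there is a set $I\subset\{1,2,3\}$ of indices of finite chains such that
\begin{equation}\label{ineq}
\sigma(I)=I,\qquad \sum_{i\in I}\frac1{n_i}\ge1 .
\end{equation}
It can be chosen so that, if $|I|=3$ and the sum equals $1$, then $T$ has a rational integral.
\end{lemma}

\begin{proof}
Let $\theta=\delta L-\sum m(p)e_p$ be the invariant ample class or fibre class given by (F1). The sum is finite, $\delta>0$, $m(p)\ge0$ and $\theta^2\ge0$. Intersecting \eqref{action} with $\theta$ shows that $m(p_i)=m(q_i)=:m_i$, that $\delta=m_1+m_2+m_3$, and that $m$ is constant along each chain. Put $I=\{i:m_i>0\}$. The chains with $i\in I$ are finite, and $\sigma(I)=I$. By the Cauchy--Schwarz inequality,
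\[
\delta^2\ \ge\ \sum_p m(p)^2\ \ge\ \sum_{i\in I}n_im_i^2\ \ge\ \delta^2\Big(\sum_{i\in I}\frac1{n_i}\Big)^{-1},
\]
which gives \eqref{ineq}. If $|I|=3$ and the sum equals $1$, all these inequalities are equalities. Then $\theta^2=0$, $n_im_i=\delta$ and $\sum m(p)=3\delta$. By the genus formula, $\theta$ is the class of a fibre of genus one, and (F1)(iii) applies.
\end{proof}

\section{Kahan maps of planar vector fields}

Throughout, $Q=(Q_1,Q_2)$ is the homogeneous quadratic part of $f$, and
\[
N=xQ_2-yQ_1,\qquad D_\pm(z)=\det\Big(\mathrm{Id}\pm\frac h2\rmD f(z)\Big).
\]
We call $h\in\C\setminus\{0\}$ \emph{admissible} if $D_-\not\equiv0$ and $D_+\circ\Phi_h\not\equiv0$. This excludes finitely many values. For admissible $h$ the map $\Phi_h$ is birational with inverse $\Phi_{-h}$, and differentiation of \eqref{kahan} gives
\begin{equation}\label{jac}
\det\rmD\Phi_h(z)=D_+(\tilde z)/D_-(z).
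\end{equation}

\subsection{Base points of the Kahan map}\label{sec:base}

Let $Z=(x,y,w)$ be homogeneous coordinates, and identify $z$ with $(x,y,1)$. For a polynomial $S$ of degree at most two, put $\hat S=w^2S(x/w,y/w)$, and let $\bar S$ be the symmetric bilinear form of $\hat S$. For a linear form $\ell=\xi x+\eta y$, put $f_\ell=\xi f_1+\eta f_2$. The field $f$ is triangular if and only if $f_\ell$ is a polynomial in $\ell$ for some $\ell\ne0$. In particular, every affine field is triangular.

Equation \eqref{kahan} says that all the bilinear forms
\[
B_\ell(Z,\tilde Z)=w\,\ell(\tilde Z)-\tilde w\,\ell(Z)-h\bar f_\ell(Z,\tilde Z)
\]
vanish. Hence $\Phi_h(Z)=B_x(Z,\cdot)\times B_y(Z,\cdot)$. The antisymmetric part of $B_\ell$ has the kernel $(\eta,-\xi,0)$, and expansion of the determinant gives
\[
\det B_\ell=-h\Delta(\ell),\qquad \Delta(\ell)=N(\eta,-\xi)+h^2\det\bar f_\ell .
\]

\begin{lemma}\label{base}
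Let $h$ be admissible and $\Delta\not\equiv0$, and let $\ell_1,\ell_2,\ell_3$ be the roots of the binary cubic $\Delta$, listed with multiplicity. For each root $\ell$, the form $B_\ell$ has rank two. Denote its left and right kernels by $p(\ell),q(\ell)\in\PP^2$.
\begin{itemize}
\item[(a)] The map $\Phi_h$ has degree two. With a numbering as in \eqref{action}, $p_i$ lies over $p(\ell_i)$ and $q_i$ lies over $q(\ell_i)$. Both are proper if $\ell_i$ is simple. Distinct roots have distinct left kernels and distinct right kernels.
\item[(b)] If $p(\ell)=q(\ell)$ for some root $\ell$, then $f$ is triangular.
\end{itemize}
\end{lemma}

\begin{proof}
The form $B_\ell$ is not zero, and if it had rank one, the image of $\Phi_h$ would lie in a line. The three quadrics defining $\Phi_h$ vanish together exactly at the points $p(\ell)$, so they have no common factor. A left or right kernel shared by two roots would be shared by all $B_\ell$, which contradicts $\Delta\not\equiv0$.

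Let $\ell$ be a simple root with kernels $p,q$, and let $\ell'$ be independent of $\ell$. By Jacobi's formula, $B_{\ell'}(p,q)\ne0$. The differential of the three quadrics at $p$ is proportional to $U\mapsto B_\ell(U,\cdot)\times B_{\ell'}(p,\cdot)$. The first factor annihilates $q$ and the second does not, so this differential has rank two. Thus no base point is infinitely near to $p$, and the same argument applies to $q$. For any root, the relation $B_\ell(Z,\Phi_hZ)=0$ shows that lines through $p(\ell)$ go to lines through $q(\ell)$. This pairs the proper base points as in \eqref{action}, and the others lie over the kernels of the multiple root.

In (b), the common kernel annihilates the antisymmetric and the symmetric part of $B_\ell$ separately. So it is $(\eta,-\xi,0)$, and $f_\ell$ depends only on $\ell$.
\end{proof}

\subsection{Invariant measures}\label{sec:measure}

The flow preserves $\rmd x\wedge\rmd y/V$, respectively the map preserves $\rmd x\wedge\rmd y/F$, if
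\begin{align}
f\cdot\nabla V&=V\Div f,\label{liouville}\\
F\circ\Phi_h&=F\det\rmD\Phi_h.\label{dliouville}
\end{align}

\begin{theorem}\label{measure}
Consider non-zero polynomial solutions of degree at most three. The following are equivalent:
\begin{itemize}
\item[(a)] equation \eqref{liouville} has such a solution;
\item[(b)] equation \eqref{dliouville} has such a solution for infinitely many admissible $h$;
\item[(c)] equation \eqref{dliouville} has such a solution for all admissible $h$.
\end{itemize}
If $N\not\equiv0$, every such solution of \eqref{liouville} has the form
\begin{equation}\label{Vform}
V=S+\kappa\,(xf_2-yf_1),\qquad \deg S\le2,\quad\kappa\in\C .
\end{equation}
For any $f$, every solution of the form \eqref{Vform} gives the following solution of \eqref{dliouville}:
\begin{equation}\label{Fh}
F_h=V+\frac{h^2}{8}\,\det\frac{\partial(\hat f_1,\hat f_2,\hat S)}{\partial(x,y,w)}\bigg|_{w=1}.
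\end{equation}
\end{theorem}

\begin{proof}
For bilinear forms $G_1,G_2,G_3$, let $[G_1,G_2,G_3](Z)$ be the determinant of the three linear forms $G_j(Z,\cdot)$. It is a cubic form in $Z$. For arbitrary $S$ and $\kappa$, define $V$ by \eqref{Vform} and put
\[
G=\bar S+\frac\kappa h\,(x\tilde y-\tilde xy),\qquad F_h=[B_x,B_y,G].
\]
The last component of $B_x(z,\cdot)\times B_y(z,\cdot)$ is $D_-(z)$. Hence $F_h(z)=D_-(z)\,G(z,\tilde z)$, where $\tilde z=\Phi_h(z)$. Reversing the sign of $h$ inverts $\Phi_h$ and transposes $G$, so $F_{-h}(\tilde z)=D_+(\tilde z)\,G(z,\tilde z)$. By \eqref{jac},
\begin{equation}\label{parity}
F_{-h}\circ\Phi_h=F_h\det\rmD\Phi_h .
\end{equation}

Expand $F_h$ in powers of $h$. The coefficient of $h^{-1}$ is the bracket of three antisymmetric forms. It vanishes, since the three linear forms all annihilate $Z$. Moreover, $D_-(z)G(z,\tilde z)\to V(z)$ as $h\to0$. Therefore
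\[
F_h=V+hV_1+h^2[\bar f_1,\bar f_2,\bar S].
\]
The terms of order $h$ in \eqref{parity} give $2V_1=f\cdot\nabla V-V\Div f$. If $V$ solves \eqref{liouville}, then $F_h$ is even in $h$ and equals \eqref{Fh}, and \eqref{parity} becomes \eqref{dliouville}.

Now let $V$ be a solution of \eqref{liouville} of degree at most three, with cubic part $V_3$. Both $V_3$ and $N$ solve \eqref{liouville} for the field $Q$. If $N\not\equiv0$, then $V_3/N$ is annihilated by the independent fields $Q$ and $(x,y)$, so it is a constant $\kappa$. This proves \eqref{Vform}, and it proves (a)$\Rightarrow$(b) when $N\not\equiv0$.

After clearing denominators, \eqref{dliouville} is a linear system for the coefficients of $F$, with entries polynomial in $h$ and in the coefficients of $f$. The existence of a non-zero solution is therefore a Zariski closed condition, so (b) implies (c). If (c) holds, there is a solution that is polynomial in $h$ and not divisible by $h$. Its value at $h=0$ solves \eqref{liouville}, which gives (a).

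It remains to show that (c) holds on the linear space of fields with $N\equiv0$. For these fields we may take $\kappa=1$ and $S=yf_1-xf_2$. Then $V=0$, so $[\bar f_1,\bar f_2,\bar S]$ solves \eqref{dliouville}. For $f=(x^2+y,xy)$ this solution is $y^3/4$. It is thus non-zero for a generic field of the space, and (c) follows by closedness.
\end{proof}

\noindent\textbf{Example.} For a Hamiltonian field, $V=1$ gives $F_h=1+\frac{h^2}4\det\rmD f$, as in \cite{CMOQ}. For the Lotka--Volterra field $(x-xy,\,xy-y)$, the solution $V=xy$ gives $F_h=(1+\frac{h^2}{4})xy$, as in \cite{SanzSerna}. For \eqref{canard}, the solution $V=y-x^2+\frac12$ gives $F_h=V+\frac{h^2}8$, which is the measure found in \cite{EKPS}.

\subsection{Rescaling by the step size}\label{sec:rescale}

We now regard $h$ as an element of the field $\K$ of formal Puiseux series in $h$, and write $\Phi$ for the Kahan map over $\K$. As an abstract field, $\K$ is isomorphic to $\C$, so Section~\ref{sec:bir} and Lemma~\ref{base} apply. By the Nullstellensatz, a complex vector field that is triangular over $\K$ is triangular over $\C$. The \emph{reduction} of a non-zero vector or polynomial over $\K$ is obtained by dividing by the lowest power of $h$ that occurs and setting $h=0$.

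\begin{lemma}\label{special}
\begin{itemize}
\item[(a)] No non-zero $R\in\K(x,y)$ satisfies $R\circ\Phi=-R$.
\item[(b)] If $\Phi$ has a rational integral, then so does $f$.
\item[(c)] If $\lambda(\Phi)=1$, then $\lambda(\Phi_h)=1$ for all admissible $h\in\C$. Otherwise $\lambda(\Phi_h)>1$ for all but finitely many $h$.
\end{itemize}
\end{lemma}

\begin{proof}
Multiply $R$ by a power of $h$ so that $R=R_0+o(1)$ with $0\ne R_0\in\C(x,y)$, where $o(1)$ stands for positive powers of $h$. Since $\Phi(z)=z+hf(z)+O(h^2)$, we have
\[
R\circ\Phi-R=h\,(f\cdot\nabla R_0+o(1)).
\]
This proves (a). By Gaussian elimination, the $\K$-span of the numerator and the denominator of an integral has a basis with linearly independent reductions. The quotient of the two basis elements is an integral with non-constant $R_0$, which proves (b).

For each $m$ we have $\deg\Phi_h^m\le\deg\Phi^m$, with equality for all but finitely many $h$. If $\lambda(\Phi)>1$, choose $m$ with $\deg\Phi^{2m}\ge c_0\deg\Phi^m$ and apply (F2) to $\Phi_h^m$. This proves (c).
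\end{proof}

Let $f$ be non-triangular. Call a vector $v\ne0$ \emph{degenerate} if $Q(v)=0$ and $\Div Q(v)=0$. If there is such a vector, choose coordinates with $v=(0,1)$. Then $Q=(ax^2,\ dxy+cx^2)$. The affine part of $f_1$ involves $y$, since $f$ is not triangular, and we take it as the new coordinate $y$. This gives
\begin{equation}\label{lienard}
f=(ax^2+y,\ dxy+cx^2+\alpha x+\beta y+\gamma).
\end{equation}
After scaling the coordinates, and shifting $x$ in the last case, we are left with four cases:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{clcl}
Case & Vector field & $\omega$ & Limit field $g$\\\hline
1& no degenerate vector &1& $Q$\\
2& \eqref{lienard} with $d=2$ &2& $(ax^2+y,\ 2xy)$\\
3& \eqref{lienard} with $d=0$, $a=1$ &2& $(x^2+y,\ 0)$\\
4& $f=(y,\ x^2+\beta y+\gamma)$ &&
\end{tabular}
\end{center}
Case 4 is treated in Section~\ref{sec:second}. In Cases 1--3, the rescaling $(x,y)\mapsto(hx,h^\omega y)$ conjugates $\Phi$ to the Kahan map with step size $1$ of
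\begin{equation}\label{gh}
(h^2f_1,\ h^{\omega+1}f_2)(h^{-1}x,h^{-\omega}y)=g+hg_1+O(h^2).
\end{equation}
Let $\Psi$ be the Kahan map of $g$ with step size $1$, and let $\Delta_g$ be its cubic. The map $\Psi$ is birational, because all step sizes are conjugate for $g$. We shall see that $\Delta_g\not\equiv0$, so both $\Psi$ and $\Phi$ have degree two.

In the rescaled coordinates, the roots $\ell_i$ reduce to the roots of $\Delta_g$, with multiplicities. Their kernels reduce to proper base points $\bar p_i$ of $\Psi$ and $\bar q_i$ of $\Psi^{-1}$. If a point does not reduce to one of the $\bar p_j$, then $\Phi$ is regular there, and the reduction of its image is the $\Psi$-image of its reduction. Let $k_i$ be the least $k\ge1$ such that $\Psi^{k-1}(\bar q_i)$ is one of the $\bar p_j$, with $k_i=\infty$ if there is none. We conclude that
\begin{equation}\label{lower}
n_i\ge k_i,\qquad\text{and}\qquad \bar p_{\sigma(i)}=\Psi^{k_i-1}(\bar q_i)\quad\text{if } n_i=k_i<\infty .
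\end{equation}

\subsection{Dynamics of the limit maps}\label{sec:limit}

We compute the numbers $k_i$, starting with a calculation on an invariant line. Suppose that $g_1$ and $g_2$ denote, for this paragraph only, the components of $g$, and that $g_1(x,0)=ax^2$ and $g_2=y(dx+ey)$ with $(a,d)\ne(0,0)$. Then $\ell=y$ is a root of $\Delta_g$, with kernels $\bar p=[2:0:d]$ and $\bar q=[2:0:-d]$. For $y=0$ we have
\[
B_y=(w-\tfrac d2x)\,\tilde y,\qquad B_x\equiv(w-ax)\tilde x-x\tilde w\pmod{\tilde y}.
\]
So $\bar p$ is the only proper base point on the line $y=0$, and elsewhere $\Psi$ acts on this line by $w/x\mapsto w/x-a$. For this root, therefore,
\begin{equation}\label{kline}
k=1-\frac da\ \text{ if this is a positive integer},\qquad k=\infty\ \text{ otherwise},
\end{equation}
and a finite orbit of $\bar q$ ends at $\bar p$.

\medskip\noindent\textbf{Case 1.} This is essentially the computation of \cite{Zander}. If $N\equiv0$, then $Q=\ell(z)z$ for a linear form $\ell$, and the kernel of $\ell$ is degenerate. So $\Delta_g=N(\eta,-\xi)\not\equiv0$. Each root corresponds to a direction $v$ with $Q(v)=av$. In coordinates with $v=(1,0)$, formula \eqref{kline} applies with $d=\Div Q(v)-2a$. Since $N=y\,((d-a)x^2+O(y))$, a multiple root has $d=a$, and hence $k=\infty$.

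Suppose that all $k_i$ are finite, and choose coordinates with $N(0,1)\ne0$. The form $Q_1(1,t)\,\rmd t/N(1,t)$ has the residue $a/(d-a)=-1/k_i$ at the $i$-th root, and the residue $1$ at infinity. Hence $\sum1/k_i=1$, and up to order $(k_1,k_2,k_3)$ is one of
\begin{equation}\label{triples}
(3,3,3),\qquad(2,4,4),\qquad(2,3,6).
\end{equation}
For $(3,3,3)$ we have $d=-2a$ at each root, so $\Div Q=0$. Then $g=J\nabla H_0$ with the squarefree cubic $H_0=-N/3$.

\medskip\noindent\textbf{Case 2.} Here $\Delta_g=\xi\,((a-2)\eta^2-\frac a4\xi^2)$, and
\[
B_x(Z,\cdot)=\big(w-ax,\ -\tfrac w2,\ -x-\tfrac y2\big),\qquad B_y(Z,\cdot)=(-y,\ w-x,\ -y).
\]
We give the index $1$ to the root $y$, so that $k_1$ is determined by \eqref{kline} with $d=2$. For $a=2$ this root is triple, and all $k_i$ are infinite. For $a\ne2$ it is simple, and the other proper base points of $\Psi$ are the solutions of
\begin{equation}\label{others}
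w-ax=-x-\tfrac y2,\qquad (w-ax)(w-x)=\tfrac12wy,\qquad y\ne0 .
\end{equation}
Those of $\Psi^{-1}$ are their mirror images, since $x\mapsto-x$ conjugates $\Psi$ to $\Psi^{-1}$.

For $a=1$ we obtain $\bar p_{2,3}=(1\pm\mathrm i,-2)$ and the mirror images $(-1\pm\mathrm i,-2)$. The map $\Psi$ sends the latter two points to $\bar q_1=(-1,0)$. As $k_1=\infty$, all $k_i$ are infinite.

For $a\ne1,2$, put
\[
s=1-a,\qquad r^2=s^2\,\frac{s-1}{s+1},\qquad \Gamma(t)=\Big(-t,\ s,\ t^2-\frac{s}{2(1+s)}\Big).
\]
Substitution shows that $B_x$ and $B_y$ vanish at $(\Gamma(t),\Gamma(t+1))$. So $\Psi$ acts on the conic $\Gamma$ by $t\mapsto t+1$. On this conic both equations \eqref{others} reduce to $t^2-st+\frac{s^2}{2(1+s)}=0$. Therefore
\[
\{\bar p_2,\bar p_3\}=\big\{\Gamma(\tfrac{s\pm r}2)\big\},\qquad \{\bar q_2,\bar q_3\}=\big\{\Gamma(\tfrac{-s\pm r}2)\big\}.
\]
The orbit of $\Gamma(\frac{-s\pm r}2)$ can reach a base point only after $s$ or $s\mp r$ steps. None of these numbers is zero, so $k_2,k_3\ge2$. Also $k_1\ge2$, by \eqref{kline}.

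Suppose that all $k_i$ are finite. Then $s=1+\frac2{k_1-1}$ and $r^2=s^2/k_1$. Either $s$ is an integer or both $s\pm r$ are integers, so $2s$ is an integer and $k_1\in\{2,3,5\}$. Then $r$ is irrational, so $s$ is an integer and $k_2=k_3=s+1$. This leaves $a=-2$ with the triple $(2,4,4)$, and $a=-1$ with the triple $(3,3,3)$. For $a=-1$ we have $g=J\nabla H_0$ with $H_0=\frac12y^2-x^2y$, and the solutions satisfy $(x')^2=x^4+2H_0$.

\medskip\noindent\textbf{Case 3.} Here $\Delta_g=\xi(\eta^2-\frac14\xi^2)$ has the simple roots $y$, $x+\frac y2$, $x-\frac y2$. Their kernels are
\[
\bar p_1=\bar q_1=[1:0:0],\qquad \bar p_2=(1,-1),\qquad \bar q_2=\bar p_3=[0:1:0],\qquad\bar q_3=(-1,-1).
\]
The point $\bar q_3$ is an equilibrium of $g$ and is fixed by $\Psi$, so $k_3=\infty$.

\medskip
These computations have the following consequences for $\Phi$.

\begin{proposition}\label{limits}
Let $f$ be non-triangular and belong to one of Cases 1--3. Let $I$ be a non-empty set of indices of finite chains of $\Phi$ with $\sigma(I)=I$.
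\begin{itemize}
\item[(a)] We have $N\not\equiv0$, and $n_i\ge2$ for $i\in I$.
\item[(b)] The points $p_i,q_i$ with $i\in I$ are proper, except possibly in Case 2 with $a=0$. In that case $n_1=\infty$.
\item[(c)] If $|I|=3$, then $(k_1,k_2,k_3)$ is one of the triples \eqref{triples}, and $n_i=k_i=2$ implies $\sigma(i)=i$. For the triple $(3,3,3)$, we have $g=J\nabla H_0$, the generic level curve of $H_0$ is irreducible, and the generic solution of $z'=g(z)$ is elliptic.
\end{itemize}
\end{proposition}

\begin{proof}
For \eqref{lienard} we have $N=cx^3+(d-a)x^2y$. So $N\equiv0$ occurs only in Case 2 with $a=2$, where no chain is finite. Suppose that $n_i=1$ for some $i\in I$. Then $k_i=1$, which excludes Case 2. In Case 3 the index $i=2$ is impossible, since \eqref{lower} would give $\sigma(2)=3\notin I$. In the remaining situations, \eqref{lower} gives $\sigma(i)=i$, which contradicts Lemma~\ref{base}(b). This proves (a).

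A multiple root of $\Delta_g$ has finite $k$ only in Case 2 with $a=0$, where $k_1=\infty$. This proves (b). Part (c) follows from the computations above and \eqref{lower}.
\end{proof}

\subsection{Chains of length two}\label{sec:two}

We return to the original coordinates. A chain of length two places strong restrictions on the lower order terms of $f$.

\begin{lemma}\label{two}
Let $f$ be non-triangular with $N\not\equiv0$. Let $\ell$ be a root of $\Delta$ with kernels $p\ne q$, and suppose that $\Phi$ is regular at $q$ with $\Phi(q)=p$. Then, in suitable complex affine coordinates, one of the following holds:
\begin{align}
\ell&=y,& f&=\big(-x^2+bx+y(\alpha x+\beta y+\gamma),\ xy\big),\label{famA}\\
\ell&=x,& f&=(y,\ 2xy+\alpha x+\gamma).\label{famB}
\end{align}
\end{lemma}

\begin{proof}
The form $B_\ell$ vanishes at $(p,p)$, $(p,q)$ and $(q,q)$ by the definition of the kernels, and at $(q,p)$ by assumption. Hence both its antisymmetric and its symmetric part vanish on the line $pq$. The first fact says that this line is $\{\ell=cw\}$ or $\{w=0\}$. The second says that $\hat f_\ell$ vanishes on it, so $\det\bar f_\ell=0$. Then $N(\eta,-\xi)=0$, and we may take $\ell$ with complex coefficients. Since $f_\ell\ne0$, the constant $c$ is complex too.

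In the first case, put $y=\ell-c$, so that $f_2=yu$ with $u$ affine. As $f$ is not triangular, we may take $u$ as the coordinate $x$. Then $p=(2/h,0)$ and $q=(-2/h,0)$. Write $f_1(x,0)=a_2x^2+bx+a_0$. The equation $B_x(q,p)=0$ reads $4(1+a_2)/h-ha_0=0$. Thus $a_2=-1$ and $a_0=0$, which is \eqref{famA}.

In the second case, $f_\ell$ is affine, and we take $x=\ell$ and $y=f_\ell$ as coordinates. Then $p=(-h/2,1,0)$ and $q=(h/2,1,0)$. For $Q_2=cx^2+dxy+ey^2$, the equation $B_y(q,p)=0$ reads $e-ch^2/4=0$. Thus $c=e=0$, and $d\ne0$ because $f$ is not affine. A scaling and a shift of $x$ give \eqref{famB}.
\end{proof}

\begin{proposition}\label{twotwo}
Let $f$ be non-triangular with $N\not\equiv0$. Suppose that $\sigma$ preserves a pair of indices whose chains have length two and whose base points are proper. Then $f$ is of type \textup{(III)} or of the form \eqref{famB}.
\end{proposition}

\begin{proof}
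Call the indices $1,2$, and suppose first that $\sigma$ exchanges them. Then $\Phi$ is a local isomorphism at $q_1$ and $q_2$, with images $p_2$ and $p_1$. The line $p_1p_2$ is contracted by $\Phi$, and the line $q_1q_2$ by $\Phi^{-1}$. So no three of the four points are collinear. By \eqref{action}, the pencil of conics through them is invariant, and $\Phi$ permutes four lines cyclically:
\[
p_1q_1\ \to\ q_1p_2\ \to\ p_2q_2\ \to\ q_2p_1\ \to\ p_1q_1 .
\]
It therefore exchanges the members $p_1q_1\cup p_2q_2$ and $q_1p_2\cup q_2p_1$ of the pencil. A M\"obius transformation that exchanges two points is an involution. Hence a suitable parameter $R$ of the pencil satisfies $R\circ\Phi=-R$, contrary to Lemma~\ref{special}(a).

So $\sigma$ fixes both indices, and Lemma~\ref{two} applies to two distinct roots. Unless $f$ has the form \eqref{famB}, it has two non-parallel invariant lines. Taking these as axes, we get
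\[
f=(xu,\ yv),\qquad u=a_1x+b_1y+c_1,\qquad v=a_2x+b_2y+c_2,\qquad a_2b_1\ne0 .
\]
By \eqref{famA}, $v'=-v^2+bv$ on the line $y=0$, while directly $v'=a_2x(a_1x+c_1)$ there. The leading coefficients give $a_1=-a_2$, and evaluation at $v=0$ then gives $c_2(c_1+c_2)=0$. In the same way, the other line gives $b_2=-b_1$ and $c_1(c_1+c_2)=0$. Hence $v=-u$, and $f=u\,J\nabla(xy)$.
\end{proof}

\subsection{Two second order equations}\label{sec:second}

The family \eqref{famB} and Case 4 both lead to maps over $\K$ of the form
\begin{equation}\label{T}
T(X,Y)=\Big(Y,\ \frac{\epsilon(Y-A')X+\mu Y+\nu}{Y-A}\Big),\qquad \epsilon=\pm1,\quad A\ne A'.
\end{equation}
Such a map is quadratic. The proper base points of $T$ and $T^{-1}$ are
\[
p_1=\Big(\frac{\mu A+\nu}{\epsilon(A'-A)},\,A\Big),\quad p_2=[1:0:0],\qquad
q_1=\Big(A',\,\frac{\mu A'+\nu}{A'-A}\Big),\quad q_2=[0:1:0].
\]
The map is a local isomorphism at $q_2$ with $T(q_2)=p_2$, so $n_2=2$ and $\sigma(2)=2$.

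We identify the exceptional curves of $p_2$ and $q_2$ with the lines $X=\infty$ and $Y=\infty$ in $\PP^1\times\PP^1$. The remaining base points are then $p_3=(\infty,A')$ and $q_3=(A,\infty)$. Put $\phi(X)=\epsilon X+\mu$. On $\PP^1\times\PP^1$ the map is regular at the following points, for finite $X$ and finite $Y\ne A'$:
\[
(X,\infty)\mapsto(\infty,\phi(X)),\qquad(\infty,Y)\mapsto(Y,\infty).
\]
The points of the third chain therefore lie over $(A,\infty)$, $(\infty,\phi(A))$, $(\phi(A),\infty)$, and so on. It follows that
\begin{equation}\label{n3}
n_3\ge2\inf\{m\ge1:\phi^m(A)=A'\}.
\end{equation}

\begin{proposition}\label{second}
Suppose that $\lambda(\Phi)=1$.
\begin{itemize}
\item[(a)] If $f=(y,\ 2xy+\alpha x+\gamma)$, then $\alpha=0$, so $f$ is of type \textup{(II)} or \textup{(III)}.
\item[(b)] If $f=(y,\ x^2+\beta y+\gamma)$, then $\beta=0$, so $f$ is of type \textup{(IV)}.
\end{itemize}
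\end{proposition}

\begin{proof}
(a) In the linear coordinates $u_-=x-\frac h2y$ and $u=x+\frac h2y$, the Kahan map is $(u_-,u)\mapsto(u,u_+)$, where
\begin{equation}\label{rec}
u_+-2u+u_-=hu(u_+-u_-)+\frac{h^2\alpha}4(u_++2u+u_-)+h^2\gamma .
\end{equation}
This is \eqref{T} with $\epsilon=1$, $A=-A'=\frac1h-\frac{h\alpha}4$ and $\mu=-\frac2h-\frac{h\alpha}2$. The field belongs to Case 2 with $a=0$. Lemma~\ref{orbit} and Proposition~\ref{limits} therefore force $n_2=n_3=2$. By \eqref{n3}, we get $0=\phi(A)-A'=-h\alpha$.

(b) The map $(x,y)\mapsto(x,\tilde x)$ is birational. Put $b=h\beta$. Three consecutive values of $u=h^2x$ satisfy
\[
2(u_+-2u+u_-)=u(u_++u_-)+b(u_+-u_-)+2h^4\gamma .
\]
Suppose that $\beta\ne0$. Then this is \eqref{T} with $\epsilon=-1$, $A=2-b$, $A'=2+b$, $\mu=-4$ and $\nu=-2h^4\gamma$. The $\phi$-orbit of $A$ is $\{2-b,\,b-6\}$, so $n_3=\infty$. Lemma~\ref{orbit}, applied to $T$, gives $\sigma(1)=1$ and $n_1\le2$. Thus $p_1$ equals $q_1$ or $T(q_1)$. But the first coordinates of $p_1$, $q_1$, $T(q_1)$ are $4/b+O(1)$, $2+b$, $-4/b+O(1)$, which is a contradiction.
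\end{proof}

\subsection{Melnikov computation and the classification}\label{sec:main}

When Lemma~\ref{orbit} gives three finite chains, we shall obtain a rational integral of the flow. The next statement draws the consequences. Its first part is an algebraic form of Melnikov's method.

\begin{proposition}\label{flow}
Let $f$ be non-triangular and have a rational integral.
\begin{itemize}
\item[(a)] If $f$ belongs to Case 1 or 2 with $(k_1,k_2,k_3)=(3,3,3)$, then $f$ is of type \textup{(IV)}.
\item[(b)] If $f$ has the form \eqref{famA} with $\alpha=0$ or $\beta=\alpha^2$, then $f$ is of type \textup{(V)} or \textup{(VI)}.
\end{itemize}
\end{proposition}

\begin{proof}
(a) We have $g=J\nabla H_0$, and $\Div f$ is a constant, which we write as $(1+\omega)\tau$. The first order term in \eqref{gh} is then $g_1=J\nabla H_1+\tau E$, where $H_1$ is a polynomial and $E=(x,\omega y)$. Note that $E\cdot\nabla H_0=(\omega+2)H_0$.

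Expand the rescaled integral as $h^j(R_0+hR_1+\dots)$, with quasi-homogeneous rational functions $R_i$. After subtracting a constant from the integral, we may assume that $R_0$ is not constant. It is an integral of $g$, hence a rational function of $H_0$. Up to a constant factor, $R_0=H_0^m$ with $m\ne0$. The next order gives $g\cdot\nabla R_1+g_1\cdot\nabla R_0=0$, that is,
\[
g\cdot\nabla\big(R_1-mH_0^{m-1}H_1\big)=-m(\omega+2)\,\tau\,H_0^m .
\]
Along a generic solution of $z'=g(z)$, the left side is the derivative of a periodic function and the right side is constant. Hence $\tau=0$, and $f$ is Hamiltonian.

(b) Since $f$ is not triangular, $(\beta,\gamma)\ne(0,0)$. Suppose that $b\ne0$. The origin is then a saddle-node, with a formal invariant curve $x=\chi(y)$ such that $\chi(0)=0$ and $\chi\not\equiv0$. With $u=x-\chi(y)$ we have
\[
u'=u\,(b+O(y)+O(u)),\qquad y'=y\chi(y)+yu .
\]
Expand a rational integral as $u^m(\rho(y)+O(u))$, with a formal Laurent series $\rho\ne0$. Its invariance gives $m(b+O(y))+y\chi\,\rho_y/\rho=0$. The last term is $O(y)$, so $m=0$ and $\rho$ is constant. Subtracting this constant produces an integral with $m>0$, which is impossible. Thus $b=0$, and for $\alpha=0$ we have type (V).

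If $\alpha\ne0$, scale $y$ so that $\alpha=\beta=1$. For $\gamma\ne0$, the equilibrium $(0,-\gamma)$ has the linearization $-\gamma\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. Its eigenvalues have an irrational ratio, so the linearized field has no rational integral. However, the lowest order part of a rational integral of $f$ at this point, after subtraction of a suitable constant, would be one. Hence $\gamma=0$, and we have type (VI).
\end{proof}

All the ingredients of the classification are now in place.

\begin{theorem}\label{main}
For a planar vector field $f$ of degree at most two, the following are equivalent:
\begin{itemize}
\item[(a)] $\Phi_h$ has zero algebraic entropy for infinitely many admissible $h$;
\item[(b)] $\Phi_h$ has zero algebraic entropy for all admissible $h$;
\item[(c)] in suitable complex affine coordinates, $f$ is of one of the types \textup{(I)--(VI)} in \eqref{list}.
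\end{itemize}
If $f$ is not triangular, then $\Phi_h$ has a rational integral for infinitely many admissible $h$ if and only if $f$ is of one of the types \textup{(III)--(VI)}.
\end{theorem}

\begin{proof}
By Lemma~\ref{special}(c), both (a) and (b) are equivalent to $\lambda(\Phi)=1$.

\medskip\noindent\emph{Necessity of the list.} Let $f$ be non-triangular with $\lambda(\Phi)=1$. Proposition~\ref{second} settles Case 4 and the family \eqref{famB}, so we exclude both. Take $I$ from Lemma~\ref{orbit}. By Proposition~\ref{limits}(a), $n_i\ge2$ for $i\in I$. Hence $|I|\ge2$.

Suppose that $|I|=2$. By \eqref{ineq}, both chains have length two. If their base points are proper, then $f$ is of type (III) by Proposition~\ref{twotwo}. Otherwise we are in Case 2 with $a=0$ and $I=\{2,3\}$. After renumbering, $p_3$ and $q_3$ lie over the proper points $p_2$ and $q_2$. Whatever the value of $\sigma(2)$, it follows that $\Phi(q_2)=p_2$. Lemma~\ref{two} then puts $f$ into the form \eqref{famA}. This is impossible, because $Q_1$ and $Q_2$ are linearly independent for \eqref{famA}, and dependent when $a=0$.

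Suppose that $|I|=3$. By \eqref{ineq}, \eqref{lower} and Proposition~\ref{limits}(c),
\[
1\le\sum\frac1{n_i}\le\sum\frac1{k_i}=1 .
\]
So $n_i=k_i$ for all $i$, and $f$ has a rational integral by Lemmas~\ref{orbit} and~\ref{special}(b). For the triple $(3,3,3)$, Proposition~\ref{flow}(a) gives type (IV).

For the other two triples, $\sigma$ fixes the chain of length two, and Lemma~\ref{two} puts $f$ into the form \eqref{famA}. If $\alpha\ne0$, this field belongs to Case 1. Its other two roots correspond to $v=(t,1)$ with $2t^2=\alpha t+\beta$. For these, $Q(v)=tv$ and $\Div Q(v)=\alpha-t$, so \eqref{kline} gives $k=4-\alpha/t\ne4$. The triple is then $(2,3,6)$, and the root with $k=3$ has $t=\alpha$, whence $\beta=\alpha^2$. So Proposition~\ref{flow}(b) applies whether or not $\alpha=0$, and gives type (V) or (VI).

\medskip\noindent\emph{Sufficiency of the list.} By (F1), it is enough to find an invariant fibration. For type (I), the map permutes the lines $x=\mathrm{const}$. We now assume that $f$ is not triangular.

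For types (III) and (IV) we have $N\not\equiv0$. Equation \eqref{liouville} has the solutions $u$ and $uH$, respectively $1$ and $H$. The quotient of the two polynomials \eqref{Fh} is a rational integral of $\Phi$.

Type (VI) is the icosahedral Nahm system, with the integral $y^3(x-y)^2(2x+y)$. A rational integral of its Kahan map is given in \cite{PPS,PZ,CMMOQ17}.

For type (V), use the birational coordinates $v_-=y/(1+\frac h2x)$ and $v=y/(1-\frac h2x)$. The map becomes $(v_-,v)\mapsto(v,v_+)$, where
\[
v_+-2v+v_-=h^2\beta\,v_-vv_++\frac{h^2\gamma}4\,(v_-v+vv_++2v_-v_+).
\]
This equation has the form $b_0v_+v_--b_1(v_++v_-)+b_2=0$ with affine functions $b_j(v)$. We check that it defines a symmetric QRT map \cite{QRT}. The symmetric biquadratic polynomials $P(u,v)=a_2(v)u^2+a_1(v)u+a_0(v)$ form a space of dimension six. The identity $a_0b_0+a_1b_1+a_2b_2\equiv0$ imposes at most four linear conditions, so it has two independent solutions $P_1,P_2$. By Vieta's formulas, the two roots $u$ of a generic member of their pencil satisfy the same equation as $v_-$ and $v_+$. Together with the symmetry of $P_1$ and $P_2$, this shows that $P_1/P_2$ is an integral.

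For type (II), put $W=(u-u_-)/h-uu_-$ in the notation of \eqref{rec}. For every admissible $h$, the map becomes
\[
(W,u_-)\ \mapsto\ \Big(W+h\gamma,\ \frac{u_-+hW}{1-hu_-}\Big),
\]
so it preserves the fibration by the level curves of $W$.

\medskip\noindent\emph{Rational integrals.} A rational integral forces zero entropy, and we have found integrals for types (III)--(VI). It remains to exclude type (II). There the $m$-th iterate acts on $u_-$ by a matrix that is polynomial in $W$, with determinant $\prod_{j=0}^{m-1}(1+h^2W+jh^3\gamma)$. This determinant is squarefree of degree $m$, so the entries have no common factor, and the degrees of the iterates are unbounded. By (F1), the invariant fibration is unique. A rational integral would therefore be a function of $W$, which is impossible since $\gamma\ne0$.
\end{proof}

\begin{remark}\label{nondeg}
Type (II) has no equilibrium. Types (V) and (VI), and type (III) with non-constant $u$, have an equilibrium with $\det\rmD f=0$. Suppose that $f$ has at least one complex equilibrium, and that $\det\rmD f\neq0$ at all of them. Then $f$ is in the list only if it is triangular or Hamiltonian. In particular, the canard system \eqref{canard} and the Lotka--Volterra system are not in the list.
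\end{remark}

\subsection{Formal integrals and the canard system}\label{sec:formal}

Positive entropy is a property of the whole complex plane. In the presence of an invariant measure, it also rules out modified integrals near real closed orbits. The use of curves of periodic points for this purpose goes back to Moser \cite{Moser}.

\begin{theorem}\label{smooth}
Let $f$ be a real quadratic field that is not of any of the types \eqref{list}. Suppose that \eqref{liouville} has a real solution $V$ of the form \eqref{Vform}, and let $\mathcal C$ be a closed orbit on which $V\ne0$. Then there is no real $C^1$ function $\bar H(z,h)$ on a neighbourhood of $\mathcal C\times\{0\}$ with $\nabla_z\bar H\ne0$ and $\bar H(\Phi_h(z),h)=\bar H(z,h)$.
\end{theorem}

\begin{proof}
Suppose that $\bar H$ exists. Then $\bar H(\cdot,0)$ is an integral of $f$, and takes a constant value $c_*$ on $\mathcal C$. For $(c,h)$ in a small rectangle around $(c_*,0)$, the level set $\bar H(\cdot,h)=c$ near $\mathcal C$ is an invariant $C^1$ circle. By Theorem~\ref{measure}, $\Phi_h$ preserves the measure $\rmd s/(|F_h|\,|\nabla_z\bar H|)$ on this circle. It is therefore conjugate there to a rotation. The rotation number $\rho(c,h)$ is continuous and vanishes for $h=0$. It is non-zero for small $h\ne0$, since $\Phi_h$ has no fixed point near $\mathcal C$.

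Fix a small $h\neq0$ with $\lambda(\Phi_h)>1$, and suppose that $\rho(\cdot,h)$ is not constant. Then, for infinitely many $m$, one of the circles consists of points of exact period $m$. Since $\Phi_h$ has infinite order, the Zariski closures of these circles are invariant algebraic curves, and they are distinct for distinct $m$. By (F3) and (F1), $\lambda(\Phi_h)=1$, which is a contradiction.

By Theorem~\ref{main}, $\lambda(\Phi_h)>1$ for all $h$ in some interval $(0,h_0)$. On this interval, $\rho$ thus depends only on $h$. It is continuous and non-zero, and tends to $0$ with $h$, so it takes a rational value. For such an $h$, an iterate of $\Phi_h$ is the identity on an annulus, and hence everywhere. This contradicts $\lambda(\Phi_h)>1$.
\end{proof}

System \eqref{canard} has the integral $H=e^{-2y}(y-x^2+\frac12)$. The formal integral considered in \cite{EKPS} has the form
\begin{equation}\label{series}
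H+e^{-2y}\sum_{k\ge1}h^{2k}P_k(x,y),
\end{equation}
with real polynomials $P_k$ of degree $O(k)$.

\begin{corollary}
Every formal integral \eqref{series} of the Kahan map of \eqref{canard} has radius of convergence zero in $h$ at almost every point $(x,y)\in\mathbb R^2$.
\end{corollary}

\begin{proof}
We use polynomial inequalities in the manner of \cite{PM}. If the claim fails, there is an $M$ such that $|P_k|\le M^k$ for all $k$ on a bounded set of positive measure. Since $\deg P_k=O(k)$, the Remez inequality of \cite{BG} extends this bound to a real square, with a larger $M$. The Bernstein--Walsh inequality then extends it to any given bounded subset of $\C^2$.

Let $\mathcal C$ be a closed orbit of \eqref{canard} around the origin. On it, $\nabla H\ne0$ and $V=y-x^2+\frac12>0$. The series converges to an analytic integral near $\mathcal C\times\{0\}$. This contradicts Theorem~\ref{smooth} and Remark~\ref{nondeg}.
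\end{proof}

\begin{remark}
The finitely many exceptional step sizes allowed by Theorem~\ref{main} do occur, even for \eqref{canard}. Consecutive values of $x$ satisfy \eqref{rec} with $\alpha=-1$ and $\gamma=0$. With $\varepsilon=h^2/4$ and $\zeta=(\varepsilon-1-hx)/2$, this recurrence becomes
\[
\zeta_+=(\zeta_-+1-\varepsilon)\,\frac{\zeta-\varepsilon}{\zeta+1}.
\]
So the model map of \cite{EKPS} is birationally conjugate to the family studied in \cite{Abarenkova,DF}. The degree growth of this particular family is known from those papers. Its entropy vanishes for $\varepsilon=\frac13,\frac12,1$, that is, for $h^2=\frac43,2,4$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

In the plane, the two properties for which Kahan's method is known have different causes. Area forms with cubic denominators are preserved because of the identity \eqref{parity}, in which the only term odd in $h$ is Liouville's equation. Integrability is preserved only for the six families \eqref{list}. The canard system has the first property and lacks the second. This explains why an invariant measure was available in \cite{EKPS}, while the conserved quantity remained formal.

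We have not classified invariant area forms with general rational densities, nor the triangular fields whose Kahan maps have a rational integral. In higher dimensions, the method commutes with restriction to invariant affine subspaces, so Theorem~\ref{main} gives a necessary condition for zero entropy on each invariant plane. The rescaling \eqref{gh} is also available there. A classification along the present lines would require a substitute for Lemma~\ref{orbit}.

\end{document}
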